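\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\so}{\mathfrak{so}}
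\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Curv}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\intprod}{\mathbin{\lrcorner}}

\title{\rmfamily A Kirichenko theorem for arbitrary structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine, for every closed subgroup $G\subseteq\mathrm{O}(n)$, when the totally skew-symmetric intrinsic torsion of a $G$-structure is parallel. Up to round seven-spheres, this happens exactly when the minimal connection is an instanton, which in turn amounts to a pointwise quadratic condition on the torsion. The theorems of Kirichenko and Cartan--Schouten are the cases $G=\mathrm{U}(m)$ and $G=\{1\}$. We then classify all these geometries locally. Along the way we find all metric connections with skew torsion whose curvature is pair-symmetric and satisfies the Riemannian second Bianchi identity.
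\end{abstract}

\section{Introduction}

A $G$-structure on a Riemannian manifold has a preferred connection, its \emph{minimal connection} $\nabla=\nabla^g+\tau$, where the \emph{intrinsic torsion} $\tau$ is a $1$-form with values in $\g^\perp\subset\so(n)$. The case where $\tau$ is a $3$-form contains the nearly Kähler and nearly parallel $\rmG_2$-manifolds of Gray's theory of weak holonomy \cite{gray}. It is also the case singled out by Cleyton and Swann in their search for torsion conditions that imply the Einstein equation \cite[\S3]{CS}.

In these two geometries the torsion is $\nabla$-parallel, which makes the holonomy methods of \cite{CS,CMS,MS} available. For nearly Kähler manifolds this is a theorem of Kirichenko \cite{kirichenko}, and it underlies Nagy's structure theorem \cite{nagy}. Cleyton and Swann proved parallelism when $G$ acts irreducibly and $\tau$ is $G$-invariant \cite{CS}. At the other extreme, for $G=\{1\}$, Cartan and Schouten \cite{cartan} found that the torsion is parallel up to factors $S^7$; see \cite{AF} for a modern proof.

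One would like to know what is true for a general group, without assuming irreducibility of the tangent representation or invariance of $\tau$. To state the answer, put
\[\sigma:=\frac12\sum_i(e_i\intprod\tau)\wedge(e_i\intprod\tau),\qquad \W^k:=\{\psi\in\Lambda^k\,|\,\beta\intprod\psi=0\ \ \forall\beta\in\g\},\]
and let $\g\wedge\g\subseteq\Lambda^4$ be the span of the products of two elements of $\g$. This space is orthogonal to $\W^4$. Recall that $\nabla$ is an \emph{instanton} if its curvature, as a $2$-form, lies in $\g\subseteq\Lambda^2$.

\begin{thm}\label{main1}
Let $G\subseteq\mathrm{O}(n)$ be a closed subgroup, and let $(M^n,g)$ carry a $G$-structure whose intrinsic torsion $\tau$ is a $3$-form. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item The minimal connection $\nabla$ is an instanton.
\item $\tau$ is a Killing form.
\item $\sigma\in(\g\wedge\g)\oplus\W^4$ at every point.
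\item The holonomy algebra of $\nabla$ annihilates $\tau$ at every point.
\item $(M,g,\tau)$ is locally the product of a geometry with parallel skew torsion and a number of round $7$-spheres with their flat Cartan--Schouten connection.
\end{enumerate}
Moreover, $\nabla\tau=0$ if and only if $\sigma\in\g\wedge\g$ at every point.
\end{thm}

Condition (c) involves no derivatives of $\tau$, and the three results quoted above follow from (c) or (d) by inspection. The conditions are not automatic: they fail for certain homogeneous $\SO(k)$-structures on compact Lie groups (Example~\ref{counter}). We leave open whether they can fail when $G$ acts irreducibly.

The geometries in Theorem~\ref{main1} can be listed completely. Recall that a \emph{standard homogeneous space} is a quotient $L/H$ of a compact semisimple Lie group with the metric induced by the Killing form. Suppose that some simple factors of $L$ are of the form $\SU(k+1)$ or $\Sp(k+1)$, and that $H$ contains the corresponding $\SU(k)$ or $\Sp(k)$. Then $L/H$ fibers over projective spaces, and these may be replaced by arbitrary Kähler--Einstein or quaternion-Kähler manifolds of positive scalar curvature. We call the result a \emph{generalized standard space} (Definition~\ref{gss}).

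\begin{thm}\label{main2}
A triple $(M,g,\tau)$ arises locally from a $G$-structure satisfying the conditions of Theorem~\ref{main1}, for some $G$, if and only if it is locally a product whose factors are, up to homothety, of the following types:
\begin{enumerate}[\upshape(i)]
\item Riemannian manifolds with $\tau=0$,
\item round $7$-spheres with their flat Cartan--Schouten connection,
\item Gray manifolds (strict nearly Kähler $6$-manifolds) and nearly parallel $\rmG_2$-manifolds, with their canonical connections,
\item generalized standard spaces.
\end{enumerate}
If in addition $(M,g)$ is complete and $\tau$ has trivial kernel, then $M$ is compact with finite fundamental group.
\end{thm}

This is a counterpart of Nagy's theorem for all structure groups. The main step towards Theorem~\ref{main1} is a result which does not refer to a $G$-structure. It is well known that a connection with parallel skew torsion has pair-symmetric curvature and satisfies the second Bianchi identity in its Riemannian form. We prove the converse, with exactly one exceptional family.

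\begin{thm}\label{main3}
Let $\tau$ be any $3$-form on a Riemannian manifold $(M,g)$, and let $R$ be the curvature of $\nabla=\nabla^g+\tau$. Then
\[R(X,Y,Z,U)=R(Z,U,X,Y)\qquad\text{and}\qquad\cyc_{X,Y,Z}(\nabla_XR)(Y,Z)=0\]
hold if and only if $(M,g,\tau)$ is locally the product of a geometry with parallel skew torsion and a number of nearly parallel $\rmG_2$-manifolds, on each of which $\tau$ is three times the canonical torsion form.
\end{thm}

The closest results known to us are due to Ivanov and Stanchev. They characterize the Riemannian first and contracted second Bianchi identities for skew torsion \cite{IS}. For particular groups, parallelism of the torsion has been derived from pair symmetry or the instanton condition under further hypotheses, for instance for cocalibrated $\rmG_2$-structures \cite{ISG2} and for compact $\SU(4)$-structures with closed torsion \cite{ivanov8}. Theorems~\ref{main1} and~\ref{main3} are local and hold in all dimensions.

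As in the treatment of the flat case by Agricola and Friedrich \cite{AF}, a key tool is the skew-torsion holonomy theorem \cite{OR,nagyprol}. Here it is applied to the $4$-form $\nabla\tau$ instead of $\tau$. The proof of Theorem~\ref{main2} combines Nomizu's construction of a Lie algebra from torsion and curvature with the description of algebraic curvature tensors in \cite{CS}. That geometries with parallel skew torsion fiber over simpler ones goes back to \cite{CMS,MS}.

\section{Connections with skew torsion}

\subsection{Notation}

Manifolds are connected. We write $V$ for a tangent space, $(e_i)$ for an orthonormal basis, $\cyc$ for cyclic sums, and we identify $V\cong V^*$ and $\Lambda^2=\Lambda^2V\cong\so(V)$ by $\alpha(X,Y)=g(\alpha X,Y)$. For a form $\psi$ we put $\psi_X:=X\intprod\psi$ and $\psi_{XY}:=\psi(X,Y,\ldots)$. An element $A\in\so(V)$ acts on forms by
\[A_*\psi=\sum_iAe_i\wedge\psi_{e_i},\qquad\text{i.e.}\qquad (A_*\psi)(X_1,\ldots,X_k)=-\sum_j\psi(\ldots,AX_j,\ldots).\]
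Elements of $\Lambda^2\otimes\Lambda^2$ are also regarded as endomorphisms of $\Lambda^2$, and $R^t$ is the transpose of $R$. The Bianchi map $b$ is the cyclic sum over the first three arguments, so that $\frac13b$ projects $\Sym^2\Lambda^2$ onto $\Lambda^4$. Its kernel $\Curv\subset\Sym^2\Lambda^2$ is the space of algebraic curvature tensors. For a subalgebra $\h\subseteq\so(V)$ we put $\Curv(\h):=\Curv\cap\Sym^2\h$, and we note that $b(\Sym^2\h)=\h\wedge\h$.

To a $3$-form $\tau$ we associate $q\in\Sym^2\Lambda^2$ by $q(X,Y,Z,U):=g(\tau_XY,\tau_ZU)$. Then
\begin{equation}\label{sigma}
\sigma=b(q),\qquad\sigma_X=-(\tau_X)_*\tau.
\end{equation}
If $R\in\Sym^2\Lambda^2$, the skew-symmetry of $\tau$ and of $R(U,U')$ gives
\begin{equation}\label{cyclic}
\cyc_{X,Y,Z}\,R(\tau_XY,Z,U,U')=(R(U,U')_*\tau)(X,Y,Z).
\end{equation}

\subsection{Curvature identities}

Let $\tau$ be a $3$-form on $(M,g)$. The connection $\nabla=\nabla^\tau:=\nabla^g+\tau$ is metric and has torsion $2\tau$. If $\nabla\tau=0$, then $(M,g,\tau)$ is a \emph{geometry with parallel skew torsion}. Products are always understood with the sum of the metrics and of the $3$-forms.

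We use the convention $R(X,Y,Z,U)=g([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,U)$. For $S\in V\otimes\Lambda^3$, define $D(S)\in\Lambda^2\otimes\Lambda^2$ by
\[D(S)(X,Y,Z,U):=S_X(Y,Z,U)-S_Y(X,Z,U).\]
The map $D$ is injective, because a tensor which is symmetric in its first two arguments and skew-symmetric in all but the first must vanish. Its image is orthogonal to $\Curv$ by the first Bianchi identity. Furthermore $D(S)+D(S)^t$ is a $4$-form, and $D(S)=2S$ if $S$ is a $4$-form.

Expanding the curvature of $\nabla^g=\nabla-\tau$ yields
\begin{equation}\label{curv}
R=R^g+D(\nabla\tau)+q+\sigma,\qquad\text{hence}\qquad R-D(\nabla\tau)-\tfrac43\sigma\in\Curv.
\end{equation}
The first part of the following lemma is due to Ivanov \cite[Lem.~3.4]{ivanov}.

\begin{lem}\label{pair}
The curvature $R$ is pair-symmetric if and only if $s:=\nabla\tau$ is a $4$-form, if and only if $\tau$ is a Killing form. In this case $b(R)=6s+4\sigma$ and
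\begin{equation}\label{bianchi2}
\cyc_{X,Y,Z}(\nabla_XR)(Y,Z,U,U')=-2(R(U,U')_*\tau)(X,Y,Z).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{curv}, $R$ is symmetric if and only if $D(s)$ is. Then $D(s)=\frac12(D(s)+D(s)^t)$ is a $4$-form, and so is $s$ by the injectivity of $D$. The converse is clear. Since $\nabla^g\tau=s+\sigma$ by \eqref{sigma}, $s$ is a $4$-form exactly when $\tau$ is Killing. The formula for $b(R)$ follows from \eqref{curv}. Finally, \eqref{bianchi2} follows from \eqref{cyclic} and the second Bianchi identity $\cyc\big((\nabla_XR)(Y,Z)+2R(\tau_XY,Z)\big)=0$.
\end{proof}

\subsection{The exceptional family}\label{sec:g2}

Suppose that $\tau\neq0$ satisfies $|\tau_XY|^2=t^2|X\wedge Y|^2$ for some $t>0$, and that $\dim V>3$. By the classification of vector cross products \cite{BG}, $\dim V=7$ and $\tau/t$ is a $\rmG_2$-form. We have $\Lambda^2=\g_2\oplus\{\tau_X\,|\,X\in V\}$, with projections $\pi_{14}$ and $\pi_7$, and $q=3t^2\pi_7$. The algebraic curvature tensor $q-\frac13\sigma$ is determined by its values on $(X,Y,X,Y)$, so it equals $t^2\Id$. Thus
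\begin{equation}\label{g2}
q-\tfrac13\sigma=t^2\Id,\qquad\sigma=6t^2\pi_7-3t^2\pi_{14}.
\end{equation}
In particular $\sigma$ is invertible on $\Lambda^2$, and its stabilizer in $\so(7)$ is $\g_2$.

Now let $(M^7,g)$ be a nearly parallel $\rmG_2$-manifold whose canonical connection is $\nabla^{\tau/3}$, with curvature $R^c$. Then $\nabla^\tau_X\tau=\frac23(\tau_X)_*\tau=-\frac23\sigma_X$. From \eqref{curv} and \eqref{g2} we obtain $R^c=R^g+\frac19(q+\sigma)$ and
\begin{equation}\label{g2curv}
R=R^g+t^2\Id=R^c+\tfrac43t^2\pi_{14}.
\end{equation}
So $R$ is pair-symmetric and takes values in $\g_2$. By \eqref{bianchi2} it satisfies both identities of Theorem~\ref{main3}, although $\nabla\tau\neq0$. It vanishes if and only if $g$ has constant sectional curvature $t^2$. In this case $\nabla^\tau$ is the \emph{Cartan--Schouten connection} of the round $7$-sphere.

\section{Pair symmetry and the second Bianchi identity}

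In this section we prove Theorem~\ref{main3}. By Lemma~\ref{pair}, its hypothesis says that $s=\nabla\tau$ is a $4$-form and that $R(X,Y)_*\tau=0$ for all $X,Y$.

\begin{lem}\label{diffid}
Under this hypothesis we have, for all $X,Y$,
\begin{gather}
Y\intprod\nabla_Xs-X\intprod\nabla_Ys=-2s_{\tau_XY},\label{ricci}\\
s(\tau_XY,X,Y,\cdot)=0,\qquad\sum_k\tau_{e_k}\wedge s_{e_k}=0.\label{two}
\end{gather}
\end{lem}
\begin{proof}
Equation \eqref{ricci} is the Ricci identity for $R(X,Y)_*\tau=0$. Inserting $X$ and $Y$ into it gives the first part of \eqref{two}.

Put $\Pi:=\sum_k\tau_{e_k}\wedge s_{e_k}$ and $d^\nabla:=\sum_ie_i\wedge\nabla_{e_i}$. Taking $X=e_i$, $Y=e_j$ in \eqref{ricci}, multiplying by $e_i\wedge e_j$ and summing, we find $8d^\nabla s=-4\Pi$. On the other hand, the second Bianchi identity implies $d^\nabla b(R)=0$, so $6d^\nabla s=-4d^\nabla\sigma$. Since
\[d^\nabla\sigma=\sum_{i,k}e_i\wedge s_{e_ie_k}\wedge\tau_{e_k}=-3\Pi,\]
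this gives $d^\nabla s=2\Pi$. Comparing the two results, we see that $\Pi=0$.
\end{proof}

\subsection{An algebraic splitting}

In the next two statements, $\tau\in\Lambda^3V$ and $s\in\Lambda^4V$ are arbitrary forms satisfying \eqref{two}.

\begin{lem}\label{fivevec}
For all $X,Y\in V$,
\begin{align}
Y\intprod(\tau_X)_*s-X\intprod(\tau_Y)_*s&=-3s_{\tau_XY},\label{id1}\\
(s_{XY})_*\tau&=-2s_{\tau_XY}.\label{id2}
\end{align}
\end{lem}
\begin{proof}
Fix $X_1,\ldots,X_5\in V$. For a permutation $(i,j,k,l,m)$ of $(1,\ldots,5)$ with sign $\varepsilon$, put
\[a_{ij}:=\varepsilon\,s(\tau_{X_i}X_j,X_k,X_l,X_m).\]
This number depends only on the set $\{i,j\}$. Polarizing the first equation of \eqref{two} in $X$ and $Y$ gives $a_{13}+a_{24}=a_{14}+a_{23}$, and the same holds after any permutation of the indices. Hence $b_i:=\frac12(a_{ij}+a_{ik}-a_{jk})$ does not depend on $j,k$, and $a_{ij}=b_i+b_j$. The second equation of \eqref{two} reads $\sum_{i<j}a_{ij}=0$, so $\sum_ib_i=0$. Therefore
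\[((\tau_{X_1})_*s)(X_2,X_3,X_4,X_5)=-(a_{12}+a_{13}+a_{14}+a_{15})=-3b_1,\]
and in the same way $((\tau_{X_2})_*s)(X_1,X_3,X_4,X_5)=3b_2$. The difference is $-3a_{12}$, which proves \eqref{id1}. For \eqref{id2} we compute
\[((s_{X_1X_2})_*\tau)(X_3,X_4,X_5)=-\cyc_{3,4,5}\,s(X_1,X_2,X_3,\tau_{X_4}X_5)=a_{45}+a_{35}+a_{34}=-2a_{12}.\qedhere\]
\end{proof}

We will use the skew-torsion holonomy theorem \cite{OR,nagyprol} in the following form: \emph{if a proper subalgebra $\fn\subsetneq\so(V)$ acts irreducibly, then the $3$-forms $\psi$ with $\psi_X\in\fn$ for all $X$ form a space of dimension at most one.}

\begin{prop}\label{split}
Let $\fn\subseteq\so(V)$ be the Lie algebra generated by all $s_{XY}$, and write $V=V_0\oplus V_1\oplus\ldots\oplus V_r$, where $V_0$ is the fixed space of $\fn$ and the other summands are irreducible and mutually orthogonal. Then this decomposition is unique up to order, and
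\[\tau=\sum_{j\geq0}\tau_j,\qquad s=\sum_{j\geq1}s_j,\qquad\tau_j\in\Lambda^3V_j,\quad0\neq s_j\in\Lambda^4V_j.\]
For each $j\geq1$, either $\tau_j=0$, or $\dim V_j=7$, $\tau_j$ is a multiple of a $\rmG_2$-form, and $s_j$ is a multiple of the $4$-form $\sigma_j$ associated to $\tau_j$.
\end{prop}
\begin{proof}
The form $s$ vanishes whenever two of its arguments lie in different summands, and $V_0$ is its kernel. Hence $s=\sum_{j\geq1}s_j$, where $s_j$ has trivial kernel in $V_j$. In particular $\dim V_j\geq4$. Accordingly $\fn=\bigoplus_{j\geq1}\fn_j$, with $\fn_j\subseteq\so(V_j)$ irreducible, and this implies uniqueness. The $3$-forms $X\intprod s_j$ span a space of dimension $\dim V_j>1$, and all their contractions with vectors lie in $\fn_j$. By the skew-torsion holonomy theorem, $\fn_j=\so(V_j)$.

Next we split $\tau$. Let $j\geq1$. If $X\in V_j$ and $Y\perp V_j$, then $s_{XY}=0$, so $\tau_XY\in V_0$ by \eqref{id2}. If $X,Y\perp V_j$, then $s_{XY}$ annihilates $V_j$. Evaluating \eqref{id2} on three vectors of $V_j$ then shows that $\tau_XY\perp V_j$. Thus $\tau\in\Lambda^3V_j\oplus\Lambda^3V_j^\perp$ for all $j\geq1$, as claimed.

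The main observation is that $\fn$ preserves the function $(X,Y)\mapsto|\tau_XY|^2$. Indeed, by \eqref{id2} and \eqref{two}, the action of $s_{ZU}$ on this function is
\[2((s_{ZU})_*\tau)(X,Y,\tau_XY)=-4s(\tau_ZU,X,Y,\tau_XY)=0.\]
As $\fn_j=\so(V_j)$, it follows that $|\tau_XY|^2=t_j^2|X\wedge Y|^2$ on $V_j$ for some $t_j\geq0$. If $t_j\neq0$, then by Section~\ref{sec:g2}, $\dim V_j=7$ and $\tau_j$ is a multiple of a $\rmG_2$-form.

In this case, every vector of $V_j$ is of the form $\tau_XY$ with $X,Y\in V_j$. So \eqref{id2} and \eqref{sigma} show that each $Z\intprod s_j$ lies in $\so(V_j)_*\tau_j=\{U\intprod\sigma_j\,|\,U\in V_j\}$. We may thus write $Z\intprod s_j=AZ\intprod\sigma_j$ for an endomorphism $A$ of $V_j$. Contracting with $Z$ gives $\sigma_j(AZ\wedge Z)=0$. Since $\sigma_j$ is invertible on $\Lambda^2V_j$, we get $AZ\wedge Z=0$ for all $Z$, so $A$ is a multiple of the identity.
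\end{proof}

\subsection{The local product structure}

\begin{proof}[Proof of Theorem~\ref{main3}]
Both curvature identities are preserved under products. They hold when $\nabla\tau=0$, by Lemma~\ref{pair}, and on the exceptional factors, by Section~\ref{sec:g2}.

Conversely, assume that they hold. By \eqref{ricci} and \eqref{id1}, the tensor $\Psi_X:=\nabla_Xs-\frac23(\tau_X)_*s$ satisfies $Y\intprod\Psi_X=X\intprod\Psi_Y$. Since $\Psi_X$ is a $4$-form, it vanishes:
\begin{equation}\label{third}
\nabla_Xs=\tfrac23(\tau_X)_*s,\qquad\text{i.e.}\qquad\nabla^{\tau/3}s=0.
\end{equation}
The decomposition in Proposition~\ref{split} depends only on $s$. On a simply connected open set it therefore defines $\nabla^{\tau/3}$-parallel distributions $V_j$. Every $\tau_X$ preserves them, so they are parallel for $\nabla^g$ and $\nabla$ as well. By the de Rham theorem, $(M,g)$ is locally a product $M_0\times\ldots\times M_r$.

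We have $\nabla\tau_0=0$ and $\nabla_X\tau_j=X\intprod s_j$ for $j\geq1$. In particular $\nabla^g_X\tau_j=\nabla_X\tau_j=0$ for $X\perp V_j$. So each $\tau_j$ is a form on $M_j$, and $(M_0,g,\tau_0)$ is a geometry with parallel skew torsion.

Let $j\geq1$. At every point, either $\tau_j=0$ or $X\intprod s_j$ is a multiple of $(\tau_X)_*\tau_j$. In both cases $\nabla_X\tau_j\perp\tau_j$, so $|\tau_j|$ is constant. This constant is nonzero because $\nabla\tau_j=s_j\neq0$. Hence $\dim M_j=7$, $\tau_j$ is a constant multiple of a $\rmG_2$-form, and $s_j=\mu\sigma_j$. The function $\mu$ is constant since $|s_j|$ and $|\sigma_j|$ are. Now \eqref{sigma} gives $\nabla_X\tau_j=-\mu(\tau_X)_*\tau_j$, and consequently $\nabla_Xs_j=-\mu(\tau_X)_*s_j$.

For $0\neq X\in V_j$ we have $\tau_X\notin\g_2$, so $(\tau_X)_*s_j\neq0$. Comparison with \eqref{third} yields $\mu=-\frac23$, that is, $\nabla^{\tau/3}\tau_j=0$. Thus $(M_j,g,\tau_j/3)$ is a geometry with parallel skew torsion whose stabilizer algebra is $\g_2$. By \cite[Lem.~2.9]{MS}, it is a nearly parallel $\rmG_2$-manifold with its canonical connection.
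\end{proof}

\section{Skew intrinsic torsion}

Consider now a $G$-structure on $(M,g)$ whose intrinsic torsion $\tau$ is a $3$-form. We use the symbols $\g$, $\g\wedge\g$ and $\W^k$ also for the associated $\nabla$-parallel bundles. The condition $\tau_X\in\g^\perp$ means that $\tau$ is a section of $\W^3=(V\wedge\g)^\perp$. Consequently
\[\nabla\tau\in V\otimes\W^3,\qquad D(\nabla\tau)\in\Lambda^2\otimes\g^\perp,\qquad R\in\Lambda^2\otimes\g.\]
By \eqref{curv}, the skew-symmetric part $A:=\frac12(R-R^t)$ of the curvature is also the skew-symmetric part of $D(\nabla\tau)$. Hence
\begin{equation}\label{normA}
|A|^2=\langle A,D(\nabla\tau)\rangle.
\end{equation}

\subsection{The criterion}

The next lemma says that $\sigma$ determines $\nabla\tau$. For $G=\mathrm{U}(m)$ this use of the first Bianchi identity is familiar, see \cite{alexandrov}.

\begin{lem}\label{unique}
If $S\in V\otimes\W^3$ and $R'\in\Lambda^2\otimes\g$ satisfy $R'-D(S)\in\Curv$, then $S=0$.
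\end{lem}
\begin{proof}
The tensor $D(S)$ is orthogonal to both $\Curv$ and $\Lambda^2\otimes\g$, and it lies in their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{pair}, (b) is equivalent to $A=0$.

(a)$\Leftrightarrow$(b). Condition (a) means that $R\in\g\otimes\g$. In this case $A\in\g\otimes\g$ is orthogonal to $D(\nabla\tau)$, so $A=0$ by \eqref{normA}. Conversely, a symmetric element of $\Lambda^2\otimes\g$ lies in $\g\otimes\g$.

(b)$\Rightarrow$(c). The $4$-form $s=\nabla\tau$ lies in $\W^4$, and $6s+4\sigma=b(R)\in\g\wedge\g$. If $s=0$, this shows that $\sigma\in\g\wedge\g$.

(c)$\Rightarrow$(b). Write $\sigma=\sigma'+\sigma''$ with $\sigma'\in\g\wedge\g$ and $\sigma''\in\W^4$. Choose $R'\in\Sym^2\g$ with $b(R')=4\sigma'$, so that $R'-\frac43\sigma'\in\Curv$. Then \eqref{curv} becomes
\[(R-R')-D(\nabla\tau+\tfrac23\sigma'')\in\Curv.\]
Lemma~\ref{unique} gives $\nabla\tau=-\frac23\sigma''$, which is a $4$-form. Together with the previous step, this also proves the last assertion of the theorem.

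(b)$\Rightarrow$(e). Since $R$ is a section of $\Sym^2\g$, so is $\nabla_XR$. For fixed $U,U'$, the left hand side of \eqref{bianchi2} is therefore the $3$-form
\[\sum_ie_i\wedge(\nabla_{e_i}R)(U,U')\in V\wedge\g.\]
The right hand side lies in $\W^3$, because $R(U,U')\in\g$ preserves this space. As the two spaces are orthogonal, both sides vanish, and Theorem~\ref{main3} applies.

Let $M_j$ be one of the exceptional factors, and let $X,Y$ be tangent to it. Then $\beta:=R(X,Y)$ lies in $\g\cap\Lambda^2TM_j$. Since $s\in\W^4$, we have $0=\beta\intprod s=-\frac23\beta\intprod\sigma_j$, and \eqref{g2} implies $\beta=0$. Thus $M_j$ is flat for $\nabla$, and by \eqref{g2curv} it is locally a round sphere with its Cartan--Schouten connection.

(e)$\Rightarrow$(d). The tangent spaces of the spherical factors add up to the orthogonal complement of the kernel of $\nabla\tau$. This is a globally defined parallel subbundle on which $\nabla$ is flat, so the holonomy algebra acts trivially on it. The remaining part of $\tau$ is parallel.

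(d)$\Rightarrow$(b). Let $\hol\subseteq\g$ be the holonomy algebra at a point, let $\beta\in\hol$, and put $S:=\nabla\tau$. Since $\beta_*\sigma=0$, applying $\beta_*$ to \eqref{curv} gives $\beta_*R-D(\beta_*S)\in\Curv$. Hence $\beta_*S=0$ by Lemma~\ref{unique}. On the other hand, $\tau$ is a section of the parallel bundle of $\hol$-invariant $3$-forms, so $\beta_*(S_X)=0$ for all $X$. It follows that $S_{\beta X}=0$ for all $X$, and therefore $D(S)\perp\hol\otimes\Lambda^2$. We also know that $D(S)\perp\Lambda^2\otimes\hol$. Since $A\in\Lambda^2\otimes\hol+\hol\otimes\Lambda^2$, \eqref{normA} yields $A=0$.
\end{proof}

\subsection{Some special cases}

\begin{ex}
For $G=\mathrm{U}(m)$, the space $\W^3$ consists of the forms of type $(3,0)+(0,3)$, and $\g\wedge\g$ of the forms of type $(2,2)$. For $\tau\in\W^3$ the form $\sigma$ has type $(2,2)$, so $\nabla\tau=0$. This is Kirichenko's theorem.

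For $G=\{1\}$ we have $\W^4=\Lambda^4$, so (c) is void. A flat factor with parallel skew torsion is locally a Lie group with a bi-invariant metric, and (e) becomes the theorem of Cartan--Schouten.

If $\tau$ is $G$-invariant, then (d) holds. This extends the parallelism result of \cite{CS} to reducible $G$, where spherical factors can occur.
\end{ex}

\begin{ex}
Let $G=\SO(V_1)\times\SO(V_2)\times\SO(V_3)$ act on $V=V_1\oplus V_2\oplus V_3$. Then $\W^3=V_1\otimes V_2\otimes V_3$, and the intrinsic torsion is skew-symmetric exactly when the three distributions are tangent to totally geodesic Riemannian foliations. Here $\sigma$ lies in $\bigoplus_{a<b}\Lambda^2V_a\otimes\Lambda^2V_b\subseteq\g\wedge\g$. So a manifold whose tangent bundle is the orthogonal sum of three such foliations is always a geometry with parallel skew torsion.
\end{ex}

The following example shows that skew-symmetry of the intrinsic torsion alone is not enough.

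\begin{ex}\label{counter}
Let $L$ be a compact simple Lie group with a bi-invariant metric, and let $\fk\subsetneq\fl$ be a non-abelian subalgebra. Left translation defines a $G$-structure with $G=\SO(\fk)$, acting trivially on $\fk^\perp$. Left-invariant vector fields are parallel for $\nabla^0=\nabla^g+\tau^0$, where $\tau^0_XY=-\frac12[X,Y]$.

Let $\vartheta$ be the component of $\tau^0$ in $\Lambda^3\fk$, and put $\tau:=\tau^0-\vartheta$. Then $\nabla=\nabla^0-\vartheta$ is a $G$-connection, and $\tau_X\perp\so(\fk)$ because $\fk$ is a subalgebra. So the intrinsic torsion is the $3$-form $\tau$, and $\nabla_X\tau=-(\vartheta_X)_*\tau$. For $X,Y\in\fk$ and $Z,U\perp\fk$ we find
\[\nabla_Z\tau=0,\qquad(\nabla_X\tau)(Y,Z,U)=\tfrac14g([[X,Y],Z],U).\]
The last expression does not vanish identically, since otherwise $[\fk,\fk]$ would be an ideal of $\fl$. Hence $\nabla\tau$ is not a $4$-form.
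\end{ex}

\section{The local classification}

It remains to describe the geometries with parallel skew torsion for which $\tau$ is orthogonal to the holonomy. The link with standard homogeneous spaces is a trace formula. Let $\fl=\h\oplus\m$ be a Lie algebra with $[\h,\h]\subseteq\h$ and $[\h,\m]\subseteq\m$, and put $\tau_XY:=-\frac12[X,Y]_\m$ for $X,Y\in\m$. Then the Killing form $B$ of $\fl$ satisfies
\begin{equation}\label{killing}
B(A,X)=-2\tr\big(\ad(A)|_\m\circ\tau_X\big),\qquad A\in\h,\ X\in\m.
\end{equation}

\subsection{Generalized standard spaces}

By a \emph{block} we mean one of the following, normalized by $\Ric=\frac12g$:
\begin{itemize}
\item a Kähler--Einstein manifold $N$ of complex dimension $k\geq2$, for which we put $\fl_N=\su(k+1)$, $\fk_N=\su(k)$ and $\fs_N=\su(k)\oplus\fu(1)$;
\item a quaternion-Kähler manifold $N$ of dimension $4k\geq4$, for which we put $\fl_N=\fsp(k+1)$, $\fk_N=\fsp(k)$ and $\fs_N=\fsp(k)\oplus\fsp(1)$. For $k=1$ this means an anti-self-dual Einstein manifold.
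\end{itemize}
Let $\fl_N=\fs_N\oplus V_N$ be the Cartan decomposition of the corresponding projective space, and $R^0$ its curvature tensor for the metric $-B$. A torsion-free $\fs_N$-structure is a block exactly when its curvature is $R^0+W$ with $W\in\Curv(\fk_N)$. The tensor $W$ is Ricci-flat.

On the bundle $P_N$ of adapted frames, the Levi-Civita connection form $\omega$ and the solder form $\theta$ add up to an $\fl_N$-valued coframe $\varpi_N=\omega+\theta$. The structure equations take the form
\begin{equation}\label{block}
d\varpi_N+\tfrac12[\varpi_N,\varpi_N]=W(\theta,\theta).
\end{equation}

\begin{defn}\label{gss}
Let $N_1,\ldots,N_r$, $r\geq0$, be blocks, with associated data $\fl_j,\fk_j,\fs_j,P_j,\varpi_j$. Let $L_0$ be a compact semisimple (possibly trivial) Lie group with Maurer--Cartan form $\varpi_0$. Put $\fl:=\fl_0\oplus\ldots\oplus\fl_r$, and let $\h$ be the Lie algebra of a closed connected subgroup $H$ of the adjoint group of $\fl$ such that
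\[\fk_1\oplus\ldots\oplus\fk_r\ \subseteq\ \h\ \subseteq\ \fl_0\oplus\fs_1\oplus\ldots\oplus\fs_r.\]
On $P:=L_0\times P_1\times\ldots\times P_r$, consider the coframe $\varpi:=\sum_j\varpi_j$. A \emph{generalized standard space} is a local leaf space of the distribution $\varpi^{-1}(\h)$, with the metric and $3$-form given on $\m:=\h^\perp$ by
\[g=-B,\qquad\tau_XY=-\tfrac12[X,Y]_\m.\]
\end{defn}

By \eqref{block}, the $2$-form $d\varpi+\frac12[\varpi,\varpi]$ takes values in $\h$ and vanishes on contraction with $\varpi^{-1}(\h)$. Hence this distribution is integrable, $g$ and $\tau$ descend to the leaf space, and the $\h$-part of $\varpi$ is a connection with constant torsion $2\tau$. By \eqref{killing}, $\tau_X$ is orthogonal to $\ad(\h)|_\m$. So $\tau$ is the intrinsic torsion of a $G$-structure, where $G$ is the image of $H$ in $\SO(\m)$, and it is parallel.

For $r=0$ we recover the standard homogeneous spaces. For $r=1$ and trivial $L_0$, the choice $\h=\fk_1$ gives Sasaki--Einstein and $3$-Sasaki manifolds with rescaled fibers, and $\h=\fsp(k)\oplus\fu(1)$ gives the nearly Kähler twistor spaces.

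\subsection{The model Lie algebra}

In this subsection, $(M,g,\tau)$ is a simply connected geometry with parallel skew torsion $\tau\neq0$. We assume that it is \emph{indecomposable}: there is no nontrivial parallel orthogonal splitting $TM=T_1\oplus T_2$ with $\tau\in\Lambda^3T_1\oplus\Lambda^3T_2$. Let $H$ be the closure of the holonomy group of $\nabla$, a compact connected group stabilizing $\tau$. We assume that $\tau_X\perp\h$ for all $X$.

Let $P$ be the $H$-bundle of frames containing the holonomy bundle. The curvature is a function $R:P\to\Sym^2\h$ with constant $b(R)=4\sigma$. Averaging one of its values over $H$, we obtain an invariant element $\bar R\in\Sym^2\h$ with $b(\bar R)=4\sigma$. Then
\[W:=R-\bar R:\quad P\longrightarrow\Curv(\h).\]
Following Nomizu \cite{nomizu}, we extend the bracket of $\h$ to $\fl:=\h\oplus V$ by
\[[A,X]:=AX,\qquad[X,Y]:=-\bar R(X,Y)-2\tau_XY,\qquad A\in\h,\ X,Y\in V.\]
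The Jacobi identity for three elements of $V$ follows from $b(\bar R)=4\sigma$ and \eqref{cyclic}. The other cases follow from the invariance of $\bar R$ and $\tau$.

\begin{lem}\label{model}
The Lie algebra $\fl$ is compact and semisimple. Its Killing form satisfies $B(\h,V)=0$ and $B|_V=-\lambda g$ for some $\lambda>0$.
\end{lem}
\begin{proof}
We have $B(\h,V)=0$ by \eqref{killing}, and $B$ is negative definite on $\h$ because $\h\subseteq\so(V)$. Write $B|_V=-g(E\,\cdot,\cdot)$, where $E$ is symmetric and commutes with $H$. The invariance of $B$ implies that $\tau(X,Y,EZ)$ is totally skew-symmetric. So $\tau$ splits along the eigenspaces of $E$, and indecomposability gives $E=\lambda\Id$.

Suppose that $\lambda=0$. Then $B([X,Y],A)=B(X,[Y,A])=0$ for all $A\in\h$, so $\bar R=0$. But then $B(X,X)=4\tr(\tau_X^2)$, which forces $\tau=0$.

Suppose that $\lambda<0$. Then $\fl$ is semisimple, and $\h$ is a compactly embedded subalgebra whose dimension equals the index of $B$. It is therefore maximal compactly embedded, and $\fl=\h\oplus V$ is a Cartan decomposition. Again $\tau=0$. Hence $\lambda>0$ and $B$ is negative definite.
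\end{proof}

After rescaling we may assume that $\lambda=1$. Decompose $V=\bigoplus_jV_j$ into orthogonal irreducible $\h$-modules, and consider the ideals $\fk_j:=\h\cap\so(V_j)$. We need three facts from \cite{CS}.
\begin{enumerate}[(K1)]
\item $\Curv(\h)=\bigoplus_j\Curv(\fk_j)$, and $\fk_j$ acts irreducibly on $V_j$ whenever $\Curv(\fk_j)\neq0$ \cite[\S4]{CS}.
\item If $\fs\subseteq\so(V')$ acts irreducibly, $\Curv(\fs)\neq0$ and $(V'\otimes\fs^\perp)^{\fs}\neq0$, then $(\fs,V')$ is $(\su(3),\R^6)$ or $(\g_2,\R^7)$; see \cite[Lem.~5.13]{CS} and \cite[Lem.~4.3]{MS}.
\item The isotropy algebra $\fs$ of an irreducible symmetric space has $\dim\Curv(\fs)=1$, unless it is $\so(k)$, $\fu(k)$ or $\fsp(k)\oplus\fsp(1)$ in its standard representation \cite[Table~1]{CS}.
\end{enumerate}
We number the summands so that $\Curv(\fk_j)\neq0$ exactly for $j=1,\ldots,r$.

\begin{lem}\label{ideals}
Either $M$ is a Gray manifold or a nearly parallel $\rmG_2$-manifold with its canonical connection, or the following holds. There is a decomposition into ideals $\fl=\fl_0\oplus\fl_1\oplus\ldots\oplus\fl_r$ with $\fl_j=\fs_j\oplus V_j$ for $j\geq1$, where $(\fl_j,\fs_j,\fk_j)$ are the Lie algebras associated to a block, and $\h\subseteq\fl_0\oplus\fs_1\oplus\ldots\oplus\fs_r$.
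\end{lem}
\begin{proof}
Let $1\leq j\leq r$. The normalizer $\fn_j$ of $\fk_j$ in $\fl$ is the $B$-orthogonal complement of $V_j$. Thus $[\fn_j,V_j]\subseteq V_j$, and $\fl_j:=V_j+[V_j,V_j]$ is an ideal of $\fl$. For distinct $i,j\in\{1,\ldots,r\}$ we have $[V_i,V_j]\subseteq V_i\cap V_j=0$, so these ideals commute. Let $\fl_0$ be the orthogonal complement of their sum.

The ideal $\fl_j^\perp$ is contained in $\fn_j$ and commutes with $V_j$. Since $\fk_j$ acts faithfully on $V_j$, we get $[\fl_j^\perp,\fk_j]\subseteq\fk_j\cap\fl_j^\perp=0$. As $\fl$ is semisimple, it follows that $\fk_j\subseteq\fl_j$. Put $\fs_j:=\fn_j\cap\fl_j$. Then $\fl_j=\fs_j\oplus V_j$, the algebra $\fs_j$ acts faithfully on $V_j$, and $\fk_j$ is an ideal of $\fs_j$ which acts irreducibly by (K1). Since $\h$ is orthogonal to all $V_j$, it is contained in $\fl_0\oplus\fs_1\oplus\ldots\oplus\fs_r$.

Suppose that $\fs_j=\fk_j$ for some $j$. Then $V\cap V_j^\perp$ is orthogonal to $\fl_j$, hence commutes with $V_j$. So $\tau$ splits, and indecomposability gives $V=V_j$ and $\h=\fk_j$. By (K2), $\h$ is $\su(3)$ or $\g_2$, and it is then the full stabilizer algebra of $\tau$. By \cite[Lem.~2.6, Lem.~2.9]{MS}, we are in the first case of the lemma.

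Otherwise, no $\fs_j$ is simple. The $V_j$-part of the bracket on $V_j$ is $\fs_j$-invariant, and it lies in $V_j\otimes\fs_j^\perp$ by \eqref{killing}. So it vanishes by (K2), and $(\fl_j,\fs_j)$ is an irreducible symmetric pair of compact type. Its curvature tensor has image $\fs_j\neq\fk_j$, so it does not lie in $\Curv(\fk_j)$. Thus $\dim\Curv(\fs_j)\geq2$, and $\fs_j$ is one of the exceptions in (K3). Among these, the only proper ideals acting irreducibly are $\su(k)\subset\fu(k)$ with $k\geq2$ and $\fsp(k)\subset\fsp(k)\oplus\fsp(1)$ with $k\geq1$, where $k=1$ accounts for $\so(4)$. The symmetric pair is then that of the complex or quaternionic projective space.
\end{proof}

\begin{prop}\label{struct}
In the second case of Lemma~\ref{ideals}, $(M,g,\tau)$ is locally a generalized standard space.
\end{prop}
\begin{proof}
Let $\omega$ be the connection form of $\nabla$ on $P$, and $\theta$ the solder form. Then $\varpi:=\omega+\theta$ is an $\fl$-valued coframe. By the structure equations and the definition of the bracket,
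\[d\varpi+\tfrac12[\varpi,\varpi]=W(\theta,\theta).\]
Write $\varpi=\sum_j\varpi_j$ according to the ideals $\fl_j$, and for $j\geq1$ let $\theta_j$ be the $V_j$-component of $\varpi_j$. By (K1) we have $W=\sum_{j\geq1}W_j$ with $W_j\in\Curv(\fk_j)$, and $\fk_j\subseteq\fl_j$. The equation therefore decouples:
\[d\varpi_0+\tfrac12[\varpi_0,\varpi_0]=0,\qquad d\varpi_j+\tfrac12[\varpi_j,\varpi_j]=W_j(\theta_j,\theta_j),\quad j\geq1.\]
For each $j\geq0$, this shows that $Z\intprod d\varpi_j=0$ whenever $\varpi_j(Z)=0$. So the kernel of $\varpi_j$ is integrable, and $\varpi_j$ is the pullback of a coframe on its local leaf space $P_j$. Since $\varpi$ is a coframe, the map $P\to P_0\times\ldots\times P_r$ is a local diffeomorphism.

The factor $P_0$ is locally a Lie group with Lie algebra $\fl_0$. For $j\geq1$, let $\omega_j$ be the $\fs_j$-component of $\varpi_j$. On $P_j$ we have
\[d\theta_j+\omega_j\wedge\theta_j=0,\qquad d\omega_j+\tfrac12[\omega_j,\omega_j]=(R^0+W_j)(\theta_j,\theta_j).\]
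These are the structure equations of a torsion-free $\fs_j$-structure with curvature $R^0+W_j$ on the local leaf space $N_j$ of $\ker\theta_j$. Hence $N_j$ is a block, and $P_j$ is locally its bundle of adapted frames.

Finally, the compact group $H$ acts on $\fl$ by automorphisms, so $\h$ generates a closed subgroup of the adjoint group. The manifold $M$ is the leaf space of $\varpi^{-1}(\h)$, and on $\h^\perp=V$ we have $g=-B$ and $\tau_XY=-\frac12[X,Y]_V$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main2}]
Each of the listed factors carries a $G$-structure with intrinsic torsion $\tau$. The groups are $\SO(n)$ in case (i), $\{1\}$ in case (ii), $\SU(3)$ or $\rmG_2$ in case (iii), and the image of $H$ in case (iv). The product of these structures satisfies (e) in Theorem~\ref{main1}.

Conversely, assume that the conditions of Theorem~\ref{main1} hold. After splitting off the spheres we may suppose that $\nabla\tau=0$. A decomposable geometry with parallel skew torsion is locally a product \cite[Lem.~3.2]{CMS}. So $M$ is locally a product of simply connected indecomposable ones. The holonomy group of each factor is contained in $G$, and so is its closure $H$. Hence $\tau_X\perp\h$ for all $X$. If the torsion of the factor vanishes, it is of type (i). Otherwise it is of type (iii) or (iv), by Lemma~\ref{ideals} and Proposition~\ref{struct}.

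For the last assertion, note that no factor of type (i) occurs when $\tau$ has trivial kernel. The factors of type (ii) and (iii) are Einstein with positive scalar curvature. On a generalized standard space, \eqref{curv} shows that $R^g$ differs from the curvature of the standard homogeneous space defined by $(\fl,\h)$ by the Ricci-flat tensor $\sum_jW_j$. The two Ricci tensors thus agree, so $\Ric^g$ is $\nabla$-parallel and $\Ric^g\geq\frac14g$ \cite[\S7.G]{besse}. Altogether, $\Ric^g$ is $\nabla$-parallel and positive definite on $M$, and the claim follows from Myers' theorem.
\end{proof}

\end{document}
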